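\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cst}{$\mathrm{C}^*$}
\newcommand{\czero}{\mathrm{C}_0}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\At}{\widetilde{A}}
\newcommand{\Bt}{\widetilde{B}}

\begin{document}

\title[Partial crossed products via minorants]{Ideals and pure infiniteness of partial crossed products via minorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an exact partial action of a discrete group $G$ on a \cst-algebra $A$ which is residually aperiodic or residually topologically free. We give a short proof of the theorems of Giordano and Sierakowski on the ideal structure and the pure infiniteness of $A\rtimes_{\alpha,r}G$. The proof rests on one fact: a nonzero positive element of the crossed product dominates a self-adjoint element of the unitisation of $A$ whose positive part is nonzero. This follows from the Hahn--Banach theorem, applied to one Fourier term at a time.
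\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a crossed product is to decide how much of its structure can be seen in the coefficient algebra. For ordinary actions of discrete groups, Sierakowski \cite{Sie} determined when the coefficient algebra separates the ideals, and R{\o}rdam and Sierakowski \cite{RorSie} showed that it can also detect pure infiniteness.

Giordano and Sierakowski \cite{GioSie} extended both results to the reduced crossed product $B=A\rtimes_{\alpha,r}G$ of a partial action. They proved that the ideals of $B$ correspond to the invariant ideals of $A$ exactly when $\alpha$ is exact and has the residual intersection property, and that residual topological freeness implies the latter property. If $\alpha$ is exact and residually aperiodic and $A$ has the ideal property, they proved that $B$ is purely infinite precisely when all nonzero elements of $A_+$ are properly infinite in $B$. These results have since been carried over to Fell bundles and inverse semigroup actions by Kwa\'sniewski and Szyma\'nski \cite{KwaSzy} and by Kwa\'sniewski and Meyer \cite{KM1,KM2,KM3,KM4}.

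\medskip

The analytic core of the existing proofs is a pinching lemma. Given $b\in B_+$, it provides a positive contraction $x\in A$ such that $xbx$ is close to $xE(b)x$, while $xE(b)x$ keeps almost all of the norm of $E(b)$; here $E\colon B\to A$ is the canonical expectation. Aperiodicity controls only one Fourier term of $b$, and the work lies in making a single $x$ serve all the terms without losing norm. In \cite[Lemma 3.11]{GioSie} this is done with cut-off functions and a decreasing chain of hereditary subalgebras. Kwa\'sniewski and Meyer reorganise the nesting into a proof that the elements satisfying Kishimoto's condition form a closed subspace \cite[Lemma 4.2]{KM1}, and pinching is still the route taken in \cite[Section 2]{KM5}. Topologically free actions are treated separately, either by Lebedev's theorem \cite{Leb} or by a reduction to aperiodicity through excision of pure states \cite{KM3}.

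In this paper we do not compress $b$. We look instead for a self-adjoint element $a$ of the unitisation of $A$ with
\[
a\le b,\qquad a_+\neq0 .
\]
It is essential that $a$ need not be positive: the matrix $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$ dominates no nonzero positive diagonal matrix, but it does dominate $\operatorname{diag}(1/2,-1)$. The advantage of such minorants is that inequalities can be added. Once we know how to absorb one Fourier term into $a$, we can absorb them all in turn, and the choices made at different steps need not be compatible in any way. No common compression, nested subalgebras or excision are required, and both freeness hypotheses are handled by the same lemma.

\medskip

Section \ref{sec:def} fixes notation. In Section \ref{sec:ideal} we construct the minorants (Theorem \ref{thm:minorant}) and recover Theorem 3.2 and Corollaries 3.5 and 3.13 of \cite{GioSie}. In Section \ref{sec:pi} we deduce the pure infiniteness criteria, Theorems 4.2 and 4.4 of \cite{GioSie}. As there, no separability or unitality is assumed. The general facts about properly infinite elements that we need are due to Kirchberg and R{\o}rdam \cite{KirRor}; for completeness they are proved in Appendix \ref{app}.

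\medskip

Several ingredients are classical. The link between minorants and extensions of states (Lemma \ref{lem:krein}) is Krein's extension argument, familiar from the work of Kadison and Singer \cite{KadSin}. The closest use of it that we know is by Pitts and Zarikian \cite[Theorem 3.16]{PitZar}, who give an order-theoretic characterisation of unique pseudo-expectations onto abelian subalgebras. The two computations with states in Lemma \ref{lem:step} go back to Anderson \cite{And} and to Archbold and Spielberg \cite{ArcSpi}. The formal deductions in Theorem \ref{thm:corr} and Section \ref{sec:pi} follow \cite{Sie,RorSie,GioSie,KM4}, and the topologically free case of Theorem \ref{thm:pi} is contained in \cite{KM3,KM4}. Our contribution is the term-by-term construction of minorants, which takes the place of the pinching lemma and of Lebedev's theorem.

\section{Partial crossed products}\label{sec:def}

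We recall the construction; see \cite{Exe} for details. Ideals are always closed and two-sided.

\begin{definition}
A \emph{partial dynamical system} $(A,G,\alpha)$ consists of a \cst-algebra $A$, a discrete group $G$, ideals $D_t$ of $A$ and $^*$-isomorphisms $\alpha_t\colon D_{t^{-1}}\to D_t$ for $t\in G$, such that $\alpha_e=\mathrm{id}_A$ and $\alpha_{st}$ extends $\alpha_s\circ\alpha_t$.
\end{definition}

Throughout, $B$ denotes the reduced crossed product $A\rtimes_{\alpha,r}G$. It is the closed linear span of the subspaces $D_t\delta_t$, and contains $A$ as $D_e\delta_e$. For $a\in A$ and $d\in D_t$ we have $a(d\delta_t)=(ad)\delta_t$, $(d\delta_t)^*=\alpha_{t^{-1}}(d^*)\delta_{t^{-1}}$ and
\begin{equation}\label{eq:rules}
(d\delta_t)^*(d\delta_t)=\alpha_{t^{-1}}(d^*d),\qquad (d\delta_t)(d\delta_t)^*=dd^*.
\end{equation}
There is a faithful conditional expectation $E\colon B\to A$ which vanishes on $D_t\delta_t$ for $t\neq e$.

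An ideal $I$ of $A$ is \emph{invariant} if $\alpha_t(I\cap D_{t^{-1}})\subseteq I$ for all $t$. By \eqref{eq:rules}, $J\cap A$ is invariant for every ideal $J$ of $B$. If $I$ is invariant, then $\alpha$ induces a partial action on $A/I$, and $d\delta_t\mapsto(d+I)\delta_t$ defines a surjective $^*$-homomorphism
\[
\rho_I\colon B\to B_I:=(A/I)\rtimes_{\alpha,r}G .
\]
We write $\langle I\rangle$ for the ideal of $B$ generated by $I$, which is the canonical copy of $I\rtimes_{\alpha,r}G$.

Let $P\in\Prim A$ be the kernel of an irreducible representation $\pi$, and suppose that $D_{t^{-1}}\not\subseteq P$. The irreducible representation $\pi\circ\alpha_{t^{-1}}$ of $D_t$ extends uniquely to $A$, and we denote the kernel of the extension by $\theta_t(P)$. This defines the dual partial action $\theta$ on $\Prim A$.

Finally, $\Bt=B+\mathbb{C}1$ is obtained by adjoining a new unit, even if $B$ is unital, and $\At=A+\mathbb{C}1\subseteq\Bt$. For a self-adjoint $a\in\At$, the positive part $a_+$ lies in $A$ if and only if the coefficient of $1$ in $a$ is at most $0$.

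\section{Ideal structure of partial crossed products}\label{sec:ideal}

\begin{definition}
The partial action $\alpha$ is said to
\begin{enumerate}[(i)]
\item be \emph{exact} if $\ker\rho_I=\langle I\rangle$ for every invariant ideal $I$;
\item have the \emph{intersection property} if $J\cap A\neq0$ for every nonzero ideal $J$ of $B$;
\item be \emph{topologically free} if, for each finite $F\subseteq G\setminus\{e\}$, the set of points of $\Prim A$ fixed by some $\theta_t$ with $t\in F$ has empty interior;
\item be \emph{aperiodic} if Kishimoto's condition \cite{Kis}
\[
\inf\{\|xcx\| : x\in H_+,\ \|x\|=1\}=0
\]
holds for all $t\neq e$, all $c\in D_t\delta_t$ and all nonzero hereditary sub-\cst-algebras $H$ of $A$.
\end{enumerate}
Each of (ii)--(iv) holds \emph{residually} if it holds for the induced action on $A/I$ for every invariant ideal $I$.
\end{definition}

Residual aperiodicity, a term taken from \cite{KwaSzy}, is precisely the technical hypothesis of \cite[Theorem 4.2]{GioSie}. We begin with the purely formal part of the theory.

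\begin{theorem}[Giordano--Sierakowski]\label{thm:corr}
The map $J\mapsto J\cap A$ is a bijection from the ideals of $B$ onto the invariant ideals of $A$ if and only if $\alpha$ is exact and has the residual intersection property.
\end{theorem}

\begin{proof}
For an invariant ideal $I$ we have
\[
I\subseteq\langle I\rangle\cap A\subseteq\ker\rho_I\cap A=I.
\]
So the map is always onto, and if it is injective then $\alpha$ is exact. We may therefore assume exactness. Every ideal $J$ with $J\cap A=I$ then contains $\ker\rho_I$. The ideals $J\supseteq\ker\rho_I$ correspond bijectively to the ideals $\rho_I(J)$ of $B_I$, and $\rho_I(J)\cap(A/I)=(J\cap A)/I$. Hence $\ker\rho_I$ is the only ideal with $J\cap A=I$ exactly when the action on $A/I$ has the intersection property.
\end{proof}

We now construct minorants. The first lemma holds for any unital inclusion of \cst-algebras.

\begin{lemma}[Krein]\label{lem:krein}
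Let $\varphi$ be a state on $\At$ and let $h\in\Bt_\sa$. Suppose that $\psi(h)>0$ for every state $\psi$ on $\Bt$ extending $\varphi$. Then there is $a\in\At_\sa$ with $a\le h$ and $\varphi(a)>0$.
\end{lemma}

\begin{proof}
The formula $p(k)=\inf\{\varphi(a): a\in\At_\sa,\ a\ge k\}$ defines a real-valued sublinear functional on $\Bt_\sa$. By the Hahn--Banach theorem there is a real linear functional $\psi\le p$ with $\psi(-h)=p(-h)$. Since $p(k)\le0$ for $k\le0$, and $p=\varphi$ on $\At_\sa$, the complexification of $\psi$ is a state extending $\varphi$. Thus $p(-h)=-\psi(h)<0$, which is the assertion.
\end{proof}

Put
\[
\PP=\{a\in\At_\sa : a_+\in A,\ a_+\neq0\}.
\]
The next lemma absorbs a single Fourier term. It is the only place where aperiodicity or topological freeness is used.

\begin{lemma}\label{lem:step}
Suppose that $\alpha$ is aperiodic or topologically free. Let $a\in\PP$ and $c\in D_t\delta_t$, where $t\neq e$. Then there is $a'\in\PP$ with $a'\le a+c+c^*$.
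\end{lemma}

\begin{proof}
It suffices to find a state $\varphi$ on $\At$ all of whose state extensions $\psi$ to $\Bt$ satisfy $\psi(a+c+c^*)>0$. Indeed, Lemma \ref{lem:krein} then gives $a'\in\At_\sa$ with $a'\le a+c+c^*$ and $a'_+\neq0$, and comparing the coefficients of $1$ shows that $a'_+\in A$.

(i) \emph{The aperiodic case:} Fix $0<\lambda<\|a_+\|$. In the hereditary subalgebra of $A$ generated by $(a-\lambda)_+$, choose a positive element $x$ of norm one with $\|xcx\|<\lambda/2$. As $x$ annihilates the negative part of $a-\lambda$, we have $xax\ge\lambda x^2$. Let $\varphi$ be any state on $\At$ with $\varphi(x)=1$, and let $\psi$ extend $\varphi$. Then $\psi((1-x)^2)=0$, so $\psi(y)=\psi(xyx)$ for all $y\in\Bt$ by the Cauchy--Schwarz inequality. Therefore
\[
\psi(a+c+c^*)\ge\lambda-2\|xcx\|>0 .
\]

(ii) \emph{The topologically free case:} The nonempty open set of primitive ideals not containing $a_+$ has a point $P$ which is not fixed by $\theta_t$. Take an irreducible representation $\pi$ of $A$ with kernel $P$, extended unitally to $\At$, and a unit vector $\xi$ whose vector state $\varphi$ satisfies $\varphi(a)>0$. We show that $\psi(c)=0$ for every extension $\psi$ of $\varphi$.

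Let $\sigma$ be the GNS representation of $\psi$. We may identify its cyclic vector with $\xi$, and the representation of $\At$ on $K_e=\overline{\sigma(\At)\xi}$ with $\pi$. The subspace $K_t=\overline{\sigma(D_t\delta_t)\xi}$ is invariant under $\sigma(\At)$, and by \eqref{eq:rules} the formula
\[
\sigma(d\delta_t)\xi\mapsto\pi(\alpha_{t^{-1}}(d))\xi,\qquad d\in D_t,
\]
defines an isometry $K_t\to K_e$. If $D_{t^{-1}}\subseteq P$, then $K_t=0$. Otherwise the isometry is onto and carries the action of $D_t$ on $K_t$ to $\pi\circ\alpha_{t^{-1}}$. In that case $A$ acts irreducibly on $K_t$ with kernel $\theta_t(P)\neq P$, so $K_t\perp K_e$ by Schur's lemma. In both cases $\psi(c)=\langle\sigma(c)\xi,\xi\rangle=0$.
\end{proof}

\begin{theorem}\label{thm:minorant}
Suppose that $\alpha$ is aperiodic or topologically free. For every nonzero $b\in B_+$ there is $a\in\PP$ with $a\le b$.
\end{theorem}

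\begin{proof}
Since $E$ is faithful, $\varepsilon=\|E(b)\|/2$ is positive and $a_0=E(b)-\varepsilon1$ belongs to $\PP$. The self-adjoint element $b-E(b)$ lies in $\ker E$, the closed span of the spaces $D_t\delta_t$ with $t\neq e$. It is therefore within $\varepsilon$ of a finite sum $\sum_{i=1}^n(c_i+c_i^*)$ with $c_i\in D_{t_i}\delta_{t_i}$ and $t_i\neq e$. By Lemma \ref{lem:step}, choose successively $a_1,\dots,a_n\in\PP$ with $a_i\le a_{i-1}+c_i+c_i^*$. Adding these inequalities gives
\[
a_n\le a_0+\sum_{i=1}^n(c_i+c_i^*)\le b. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:ideals}
Suppose that $\alpha$ is exact, and either residually aperiodic or residually topologically free. Then $J\mapsto J\cap A$ is a bijection from the ideals of $B$ onto the invariant ideals of $A$, with inverse $I\mapsto\ker\rho_I$.
\end{corollary}

\begin{proof}
Let $J$ be a nonzero ideal of $B$. Choose a nonzero $b\in J_+$ and then $a\in\PP$ with $a\le b$. The image of $a$ in $\Bt/J$ is at most $0$, so $a_+$ is a nonzero element of $J\cap A$. The same argument applies to each $B_I$. Thus $\alpha$ has the residual intersection property, and Theorem \ref{thm:corr} applies.
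\end{proof}

\begin{remark}
In the aperiodic case one can even do without Lemma \ref{lem:krein}. With the notation of Lemma \ref{lem:step}(i), put $k=c+c^*$ and $w=k(1+x)/2$. For every $\eta>0$,
\[
k-xkx=(1-x)w+w^*(1-x)\ge-\eta w^*w-\eta^{-1}(1-x)^2 .
\]
Hence $a'=a-(\|xkx\|+\eta\|k\|^2)1-\eta^{-1}(1-x)^2$ satisfies $a'\le a+k$, and $\varphi(a')>0$ when $\eta$ is small.
\end{remark}

\section{Pure infiniteness of partial crossed products}\label{sec:pi}

For positive matrices $a,b$ over a \cst-algebra $C$, write $a\precsim b$ if $a$ is a limit of elements $r^*br$, with $r$ a matrix over $C$ of suitable size. Write $a\sim b$ if $a\precsim b\precsim a$. We use the elementary rules of \cite[Section 2]{KirRor}:
\begin{itemize}
\item $\precsim$ is a preorder which respects direct sums and $^*$-homomorphisms, and $\{a: a\precsim b\}$ is closed in each matrix algebra;
\item $a\precsim b$ whenever $a$ lies in the hereditary subalgebra generated by $b$, in particular when $a\le b$;
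\item $x^*x\sim xx^*$, and $a+b\precsim a\oplus b$, with equivalence if $ab=0$.
\end{itemize}
Minorants enter through the following form of \cite[Proposition 2.2]{Ror}: for $h\in\widetilde{C}_\sa$ and $b\in C_+$,
\begin{equation}\label{eq:order}
h\le b\quad\Longrightarrow\quad h_+\precsim b .
\end{equation}
Indeed, $h_+\in C$ and $h_+\sim h_+^3=h_+hh_+\le h_+bh_+\precsim b$.

A nonzero $a\in C_+$ is \emph{properly infinite} if $a\oplus a\precsim a$. The algebra $C$ is \emph{purely infinite} if all its nonzero positive elements are properly infinite; by \cite[Theorem 4.16]{KirRor} this agrees with the original definition. We say that $A$ has the \emph{ideal property} if, for any ideals $I'\not\subseteq I$ of $A$, the set $I'\setminus I$ contains a projection.

The following general facts, which are also used in \cite{GioSie}, are proved in Appendix \ref{app}.

\begin{proposition}[Kirchberg--R{\o}rdam]\label{prop:KR}
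Let $C$ be a \cst-algebra and $b\in C_+$.
\begin{enumerate}[(i)]
\item If $b$ is properly infinite, then $y\precsim b$ for every positive $y$ in the ideal generated by $b$.
\item If $q\precsim b$ is a properly infinite projection, then $\overline{bCb}$ contains an infinite projection.
\item If each nonzero hereditary subalgebra of each quotient of $C$ contains an infinite projection, then $C$ is purely infinite.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:proj}
Let $\alpha$ be as in Corollary \ref{cor:ideals}. Suppose that for every invariant ideal $I$ and every $a\in A_+\setminus I$ there is a projection $p\in A\setminus I$ which, in $B$, is properly infinite and satisfies $p\precsim a$. Then each nonzero hereditary subalgebra of each quotient of $B$ contains an infinite projection.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:ideals}, every quotient has the form $B_I$. Let $b\in B_I$ be positive and nonzero. Theorem \ref{thm:minorant}, applied to the action on $A/I$, gives $h\le b$ with $0\neq h_+\in A/I$. Lift $h_+$ to $a\in A_+\setminus I$ and take $p$ as in the hypothesis. Then $\rho_I(p)$ is a nonzero, hence properly infinite, projection, and $\rho_I(p)\precsim h_+\precsim b$ by \eqref{eq:order}. By Proposition \ref{prop:KR}(ii), $\overline{bB_Ib}$ contains an infinite projection.
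\end{proof}

\begin{theorem}[Giordano--Sierakowski]\label{thm:pi}
Let $(A,G,\alpha)$ be a partial dynamical system in which $A$ has the ideal property and $\alpha$ is exact, and either residually aperiodic or residually topologically free. For $B=A\rtimes_{\alpha,r}G$ the following are equivalent:
\begin{enumerate}[(i)]
\item all nonzero elements of $A_+$ are properly infinite in $B$;
\item $B$ is purely infinite;
\item each nonzero hereditary subalgebra of each quotient of $B$ contains an infinite projection.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:KR}(iii) gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is immediate. Assume (i), let $I$ be an invariant ideal and let $a\in A_+\setminus I$. By the ideal property, the ideal of $A$ generated by $a$ contains a projection $p\notin I$. Both $a$ and $p$ are properly infinite in $B$, and so $p\precsim a$ by Proposition \ref{prop:KR}(i). Now Lemma \ref{lem:proj} gives (iii).
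\end{proof}

The geometric criterion follows from the same lemma. When $A=\czero(X)$ we identify $\Prim A$ with $X$, so that $D_t=\czero(X_t)$ and $\theta_t\colon X_{t^{-1}}\to X_t$.

\begin{definition}
A nonempty open set $U\subseteq X$ is \emph{paradoxical} if there are $t_1,\dots,t_{n+m}\in G$ and open sets $V_i\subseteq X_{t_i^{-1}}$ such that $U=\bigcup_{i\le n}V_i=\bigcup_{i>n}V_i$ and the $n+m$ sets $\theta_{t_i}(V_i)$ are pairwise disjoint subsets of $U$.
\end{definition}

\begin{theorem}[Giordano--Sierakowski]\label{thm:paradox}
Let $X$ be a totally disconnected locally compact Hausdorff space, and let $\alpha$ be an exact, residually topologically free partial action on $\czero(X)$. If all nonempty compact open subsets of $X$ are paradoxical, then $\czero(X)\rtimes_{\alpha,r}G$ is purely infinite.
\end{theorem}

\begin{proof}
Write a given invariant ideal as $I=\czero(X\setminus Y)$ with $Y$ closed, and let $a\in\czero(X)_+\setminus I$. The compact open sets form a basis, so there is one, say $U$, which meets $Y$ and on which $a$ is strictly positive. Then $1_U\notin I$ and $1_U\precsim a$.

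Let $(V_i,t_i)$ witness that $U$ is paradoxical. Choose compact open sets $W_i\subseteq V_i$ such that $(W_i)_{i\le n}$ and $(W_i)_{i>n}$ both partition $U$. By \eqref{eq:rules}, the element $1_{\theta_{t_i}(W_i)}\delta_{t_i}$ implements an equivalence between $1_{W_i}$ and $1_{\theta_{t_i}(W_i)}$. Hence
\[
1_U\oplus1_U\sim\bigoplus_{i=1}^{n+m}1_{W_i}\sim\sum_{i=1}^{n+m}1_{\theta_{t_i}(W_i)}\le1_U .
\]
Apply Lemma \ref{lem:proj} with $p=1_U$, and then Proposition \ref{prop:KR}(iii).
\end{proof}

\appendix
\section{Properly infinite elements}\label{app}

The arguments below are adapted from \cite[Sections 2--4]{KirRor}.

\begin{proof}[Proof of Proposition \ref{prop:KR}]
For $b\in C_+$ put $J(b)=\{x\in C: b\oplus x^*x\precsim b\}$. This set is closed, and it is an ideal because
\[
(x+y)^*(x+y)\le 2(x^*x+y^*y)\precsim x^*x\oplus y^*y,\qquad (uxv)^*(uxv)\precsim x^*x
\]
for $x,y\in C$ and $u,v\in\widetilde{C}$. A positive element $y$ belongs to $J(b)$ if and only if $b\oplus y\precsim b$.

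(i) If $b$ is properly infinite, then $J(b)$ contains $b$ and hence $y$. Thus $y\precsim b\oplus y\precsim b$.

(ii) Let $q\precsim b$ be any projection. Choose $r$ with $\|q-r^*br\|<1$. Then $z=qr^*brq$ is invertible in $qCq$, and $v=b^{1/2}rz^{-1/2}$ satisfies $v^*v=q$ and $vv^*\in\overline{bCb}$. If $q$ is properly infinite, the same argument in $M_2(C)$ shows that $q\oplus q$ is Murray--von Neumann equivalent to a subprojection of $q$. So $q$ is infinite, and therefore so is $vv^*$.

(iii) We must show that $b\in J(b)$. Otherwise the image $\bar b$ of $b$ in $Q=C/J(b)$ is nonzero, and $H=\overline{\bar bQ\bar b}$ contains a partial isometry $v$ such that $q=v^*v-vv^*$ is a nonzero projection. The element $s=v+1-v^*v$ is an isometry in $H+\mathbb{C}1$ with $qs=0$, so
\[
\bar b\oplus q\sim s\bar bs^*+q\precsim\bar b .
\]
Lift $q$ to $y\in C_+$ and let $\varepsilon>0$. There are $r\in M_{1,2}(C)$ and a self-adjoint $j\in M_2(J(b))$ with $\|(b\oplus y)-r^*br-j\|<\varepsilon$. If $j_1,j_2\in J(b)_+$ are the diagonal entries of $j_+$, then
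\[
(b\oplus y)-\varepsilon1\le r^*br+2(j_1\oplus j_2).
\]
By \eqref{eq:order}, $((b\oplus y)-\varepsilon)_+\precsim b\oplus j_1\oplus j_2\precsim b$. Letting $\varepsilon\to0$ gives $y\in J(b)$, which contradicts $q\neq0$.
\end{proof}

\end{document}
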